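\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\up}{^{\uparrow}}\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\wt}{wt}

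\begin{document}
\title{Quantum Decompositions of Inversion Sets and Products of Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition of the positive roots into inversion sets is the degree zero case
of the equation
\[
1_{\Phi(w_1)}(\alpha)+\dots+1_{\Phi(w_k)}(\alpha)=1+\alpha(d),\qquad \alpha\in\Delta^+ .
\]
The solutions index the non-zero structure constants of the quantum
Belkale--Kumar product on $G/B$. In degree zero these constants all equal one,
by a theorem of Francone and Ressayre. We prove that this remains true in all
degrees if and only if $G$ is special linear or symplectic. For every simple
group we show that a constant equals one exactly when an associated sum of
alcoves contains the origin, and we turn this condition into a test on a small
directed graph. As an application we determine the regular faces of codimension
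$\operatorname{rk}G$ of the multiplicative eigenvalue polytope. They are
simplices with explicit vertices, and all spaces of conformal blocks along them
are one-dimensional.

\medskip\noindent
Keywords: Inversion set, Alcove, Gromov--Witten invariant, Eigenvalue problem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Delta$ be an irreducible root system of rank $r$, with positive roots
$\Delta^+$ and Weyl group $W$. For $w\in W$ put
$\Phi(w)=\Delta^+\cap w^{-1}(\Delta^-)$. Dimitrov, Gigliotti, Ossip, Paquette
and Wehlau \cite{DGOPW}, extending \cite{DDMRWW}, found all the ways of writing
\begin{equation}\label{eq:classical}
\Delta^+=\Phi(w_1)\sqcup\dots\sqcup\Phi(w_k).
\end{equation}
The interest of \eqref{eq:classical} lies in the geometry of the simply
connected complex group $G$ with root system $\Delta$. Its solutions index the
non-zero structure constants of the Belkale--Kumar product on $G/B$ \cite{BK1},
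and Francone and Ressayre \cite{FR} proved that these constants equal one. By
\cite{Re1}, the solutions therefore index the smallest regular faces of the
Littlewood--Richardson cone. These faces are simplicial \cite{DDMRWW,DGOPW},
and tensor product multiplicities along them equal one \cite{DR1}.

The Littlewood--Richardson cone is the tangent cone at one vertex of a polytope
$\Gamma_k$. This polytope consists of the $k$-tuples of conjugacy classes in a
maximal compact subgroup of $G$ whose product contains the identity. Its
inequalities come from quantum Schubert calculus \cite{AW,Be,TW}, and its facets
were determined by Belkale and Kumar \cite{BK2} and by Ressayre \cite{Re2}. Our
purpose is to find out what becomes of the results above on the whole polytope.
The role of \eqref{eq:classical} is taken by
\begin{equation}\label{eq:quantum}
\#\{i\mid \alpha\in\Phi(w_i)\}=1+\alpha(d)\qquad\text{for all }\alpha\in\Delta^+,
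\end{equation}
where $d$ lies in the coroot lattice. We call a solution a \emph{quantum
decomposition}. Its \emph{multiplicity} is the Gromov--Witten invariant
$\langle\sigma_{w_1},\dots,\sigma_{w_k}\rangle_d$ of $G/B$. It is convenient to
encode a solution by alcoves $A_1,\dots,A_k$, so that \eqref{eq:quantum} becomes
$\sum_i\ce{\alpha(A_i)}=1$. For $k\ge3$ we prove the following.

\begin{enumerate}[(a)]
\item The multiplicity is positive. It equals one if and only if
$0\in A_1+\dots+A_k$, and if and only if a certain graph on the walls of the
$A_i$ is acyclic and has $r+k-1$ vertices (Theorem~\ref{thm:main}).
\item All multiplicities equal one if and only if $\Delta$ is of type
$\mathbb A$ or $\mathbb C$. For $k=3$ they are at most $2$ in types $\mathbb B$
and $\mathbb D$, so (a) computes them in all classical types. Each of
$2,\dots,6$ occurs in type $\mathbb E_8$ (Theorem~\ref{thm:mult}).
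\item The decompositions of multiplicity one are in bijection with the regular
faces of $\Gamma_k$ of codimension $r$, the largest possible. Each of these
faces is a simplex, whose vertices are computed from the graph
(Theorem~\ref{thm:faces}).
\item Along these faces the spaces of conformal blocks have dimension one at
every level (Theorem~\ref{thm:blocks}).
\end{enumerate}

The proofs of (a), (c) and (d) do not depend on the type. Two questions remain
open: we have no formula for the general multiplicity in the exceptional types,
and no analogue for those types of the recursion by inflations in \cite{DGOPW}.

Several of our tools are borrowed. The coordinates on alcoves are those of Shi
\cite{Sh}. Proposition~\ref{prop:unique} is the usual uniqueness argument for
Harder--Narasimhan filtrations. The use of a boundary divisor to find a point on
a face follows \cite{Re1,BK2}, and Belkale and Kiers \cite{BKi} construct
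vertices of $\Gamma_k$ from such divisors. Induction through projective spaces
and quadrics was used in degree zero in \cite{Ri,DR2}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:graph} introduces the
graph and is purely combinatorial. In Section~\ref{sec:bundles} we relate it to
parabolic bundles and prove (a), and in Section~\ref{sec:mult} we prove (b).
Section~\ref{sec:GIT} contains (c) and (d). In Section~\ref{sec:enum} we count
the faces in type $\mathbb A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Alcoves}
Let $S=\{\alpha_1,\dots,\alpha_r\}$ be the base of $\Delta^+$, with simple
reflections $s_j$, and let $\theta=\sum m_j\alpha_j$ be the highest root. Put
$\alpha_0=-\theta$ and $m_0=1$. Let $Q$ and $Q^\vee$ be the root and coroot
lattices and let $E=Q^\vee\otimes\RR$. When needed we identify $E$ with $E^*$ by
the invariant form with $(\theta,\theta)=2$.

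An \emph{affine root} is a function $\alpha+m$ on $E$, with $\alpha\in\Delta$
and $m\in\ZZ$. An \emph{alcove} is a connected component of the open set where
no affine root vanishes. The fundamental alcove $A_0$ is given by $0<\alpha<1$
for $\alpha\in\Delta^+$. Every alcove is $yA_0$ for a unique
$y\in W\ltimes Q^\vee$. The \emph{walls} of $A_0$ are the affine roots
$1-\theta,\alpha_1,\dots,\alpha_r$. The walls $\beta_0,\dots,\beta_r$ of $yA_0$
are their compositions with $y^{-1}$, and $\beta_j$ has \emph{type} $j$. We have
$\sum m_j\beta_j=1$, and every affine root that is positive on an alcove is a
non-negative integer combination of its walls. We also regard $\alpha+m$ as the
linear function $(x,\ell)\mapsto\alpha(x)+m\ell$ on $E\times\RR$. The walls of
any alcove are then coordinates on $E\times\RR$.

For an alcove $A$ and $\alpha\in\Delta^+$ set
\[
\alpha\up_A=\ce{\alpha(A)}-\alpha,\qquad \alpha\dn_A=1-\alpha\up_A .
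\]
These are exactly the affine roots with values in $(0,1)$ on $A$. A wall of the
form $\alpha\up_A$ is \emph{upper}, and a wall of the form $\alpha\dn_A$ is
\emph{lower}.

\begin{lemma}\label{lem:split}
\begin{enumerate}[(i)]
\item The expansion of $\alpha\up_A$ in the walls of $A$ involves an upper wall.
\item If $\alpha\dn_A$ is not a wall, then there are $\beta,\gamma\in\Delta^+$
with $\alpha\dn_A=\gamma\dn_A+\beta\dn_A$ or
$\alpha\dn_A=\gamma\dn_A+\beta\up_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear part of $\alpha\up_A$ is a negative root, which gives (i). For (ii),
some wall in the expansion of $\alpha\dn_A$ has a linear part $\delta$ with
$(\alpha,\delta)>0$. Here $\delta\ne\alpha$ because $\alpha\dn_A$ is not a wall,
so $\alpha-\delta$ is a root. Subtracting this wall writes $\alpha\dn_A$ as a
sum of two affine roots with values in $(0,1)$ on $A$. At least one of them has
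positive linear part.
\end{proof}

\subsection{Quantum decompositions}
Throughout the paper $k\ge3$.

\begin{definition}
A \emph{quantum decomposition} is a tuple of alcoves $\bA=(A_1,\dots,A_k)$ such
that
\begin{equation}\label{eq:alcove}
\ce{\alpha(A_1)}+\dots+\ce{\alpha(A_k)}=1\qquad\text{for all }\alpha\in\Delta^+.
\end{equation}
We identify $\bA$ with $(A_i+\nu_i)_i$ whenever $\nu_i\in Q^\vee$ and
$\sum\nu_i=0$. We call $\bA$ \emph{realizable} if there are $a_i\in A_i$ with
$\sum a_i=0$.
\end{definition}

Let $w_0$ be the longest element of $W$. To a tuple of alcoves we attach
$y_i$, $u_i$, $w_i$, $\mu_i$ and $d$ by
\[
A_i=y_iA_0,\qquad y_ix=u_i^{-1}x+\mu_i,\qquad w_i=w_0u_i,\qquad d=-\sum\mu_i .
\]
Then $\ce{\alpha(A_i)}=\alpha(\mu_i)+1_{\Phi(w_i)}(\alpha)$. Thus quantum
decompositions are the same as solutions of \eqref{eq:quantum}.

For $I\subseteq S$ let $\Delta_I$ be the subsystem with base $I$. The numbers
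$\ce{\alpha(A_i)}$, $\alpha\in\Delta_I^+$, define alcoves for $\Delta_I$. These
form a quantum decomposition $\bA_I$, the \emph{restriction} of $\bA$.

\subsection{Multiplicities and the eigenvalue polytope}
Let $T\subset B=TU$ be the maximal torus and Borel subgroup of $G$. Let
$\sigma_w\in H^{2\ell(w)}(G/B)$ be the class of the closure of $Bw_0wB/B$. Fix
distinct points $p_1,\dots,p_k\in\PP^1$. Summing \eqref{eq:quantum} over
$\Delta^+$ gives the dimension condition for the invariant
\[
c(\bA)=\langle\sigma_{w_1},\dots,\sigma_{w_k}\rangle_d .
\]
This is the number of maps $f:\PP^1\to G/B$ of degree $d$ with
$f(p_i)\in g_iBu_iB/B$ for all $i$, where the $g_i\in G$ are general. It is also
the coefficient of $q^d\sigma_{w_0}$ in the small quantum product of the
$\sigma_{w_i}$.

Let $P_I\supseteq B$ be the parabolic subgroup attached to $I$. Summing
\eqref{eq:quantum} over $\Delta^+\setminus\Delta_I$ shows that the projected
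problem on $G/P_I$ also has expected dimension zero. We denote its
Gromov--Witten invariant by $c^I(\bA)$.

Let $K\subset G$ be a maximal compact subgroup meeting $T$ in a maximal torus.
For $x\in\overline{A}_0$ let $C(x)\subset K$ be the conjugacy class of
$\exp(2\pi\sqrt{-1}\,x)$. The set
\[
\Gamma_k=\{(x_1,\dots,x_k)\in\overline{A}_0^{\,k}\mid 1\in C(x_1)\cdots C(x_k)\}
\]
is a convex polytope \cite{MW}. A face is \emph{regular} if it meets $A_0^k$.

\begin{theorem}[Teleman--Woodward \cite{TW}]\label{thm:TW}
Inside $\overline{A}_0^{\,k}$ the polytope $\Gamma_k$ is defined by the
inequalities $\sum_i\omega_P(u_i^{-1}x_i)\le e$. Here $P$ is a standard maximal
parabolic subgroup with fundamental weight $\omega_P$, and the degree $e$
Gromov--Witten invariant of the Schubert varieties $\overline{Bu_iP/P}$ is
non-zero.
\end{theorem}

\section{The graph $\cG(\bA)$}\label{sec:graph}

Let $\bA$ be a quantum decomposition. We abbreviate $\alpha\up_{A_i}$ and
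$\alpha\dn_{A_i}$ to $\alpha\up_i$ and $\alpha\dn_i$, and we view them as
functions on the $i$-th factor of $(E\times\RR)^k$. Put
\[
H=\Bigl\{(a_i,\ell_i)_i\in(E\times\RR)^k\ \Big|\ \sum a_i=0,\ \ell_1=\dots=\ell_k\Bigr\}.
\]
This subspace has codimension $r+k-1$. By \eqref{eq:alcove}, on $H$ we have
\begin{equation}\label{eq:basic}
\alpha\dn_i=\sum_{l\ne i}\alpha\up_l\qquad(\alpha\in\Delta^+,\ 1\le i\le k).
\end{equation}

\begin{definition}
The vertices of the directed graph $\cG(\bA)$ are the pairs $(\alpha,i)$ such
that $\alpha\dn_i$ is a wall of $A_i$. There is an arrow
$(\alpha,i)\to(\beta,l)$ if $l\ne i$ and $\beta\dn_l$ occurs in the expansion of
$\alpha\up_l$ in the walls of $A_l$.
\end{definition}

Let $\Lambda=Q\oplus\{n\in\ZZ^k\mid\sum n_l=0\}$. We view
$(\alpha;n)\in\Lambda$ as the function $\sum_l(\alpha(a_l)-n_l\ell_l)$, so that
$H$ is the common kernel of $\Lambda$. The difference of the two sides of
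\eqref{eq:basic} is the element
\[
[\alpha,i]=\bigl(\alpha;\ (\ce{\alpha(A_l)})_l-e_i\bigr)\in\Lambda ,
\]
where $e_1,\dots,e_k$ is the standard basis of $\ZZ^k$. These elements generate
$\Lambda$, since their first entries generate $Q$ and
$[\alpha,i]-[\alpha,l]=(0;e_l-e_i)$.

Suppose that $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are positive roots. The
numbers $\ce{\alpha(A_l)}+\ce{\beta(A_l)}-\ce{\gamma(A_l)}$ lie in $\{0,1\}$ and
have sum $1$. We call the index $c$ at which the value is $1$ the \emph{colour}
of the triple. For every $i$ we then have
\begin{equation}\label{eq:colour}
[\alpha,i]+[\beta,c]=[\gamma,i].
\end{equation}

\begin{proposition}\label{prop:graph}
The decomposition $\bA$ is realizable if and only if $\cG(\bA)$ has no directed
cycle and has exactly $r+k-1$ vertices. In that case:
\begin{enumerate}[(i)]
\item the elements $[\alpha,i]$ attached to the vertices form a $\ZZ$-basis of
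$\Lambda$;
\item the upper walls of $A_1,\dots,A_k$ are coordinates on $H$, and
\eqref{eq:basic} expresses each lower wall recursively as a non-negative integer
combination of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the graph has no directed cycle. The equations
\eqref{eq:basic} attached to the vertices are then unitriangular in the lower
walls. Hence they are linearly independent. On their solution space
$H'\supseteq H$ the upper walls are coordinates, and the lower walls are
non-negative integer combinations of them. These combinations are non-zero by
Lemma~\ref{lem:split}(i). If there are $r+k-1$ vertices, then $H'=H$ and (ii)
holds. Giving every upper wall the value $1$ then produces a point of $H$ at
which all walls are positive. After scaling it to $\ell=1$ we see that $\bA$ is
realizable.

Conversely, choose $a_i\in A_i$ with $\sum a_i=0$ and put
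$v(\alpha,i)=\alpha\dn_i(a_i)>0$. The right side of \eqref{eq:basic} has at
least two terms, so $v$ decreases strictly along arrows. Thus there is no
directed cycle, and the elements attached to the vertices are independent. It
remains to prove that the subgroup $\Lambda'$ which they generate is $\Lambda$.

We prove $[\alpha,i]\in\Lambda'$ for all pairs $(\alpha,i)$, by induction on
$v(\alpha,i)$. We may assume that $\alpha\dn_i$ is not a wall and apply
Lemma~\ref{lem:split}(ii).

If $\alpha\dn_i=\gamma\dn_i+\beta\dn_i$, then the triple $\alpha=\gamma+\beta$
has colour $i$. So $[\alpha,i]=[\gamma,i]+[\beta,i]$, and both terms have
smaller $v$.

If $\alpha\dn_i=\gamma\dn_i+\beta\up_i$, then $\gamma=\alpha+\beta$ and this
triple has a colour $c\ne i$. By \eqref{eq:colour},
$[\alpha,i]=[\gamma,i]-[\beta,c]$. Clearly $v(\gamma,i)<v(\alpha,i)$. The
definition of the colour gives $\alpha\up_c=\gamma\up_c+\beta\dn_c$, so by
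\eqref{eq:basic}
\[
v(\beta,c)<\alpha\up_c(a_c)<v(\alpha,i).
\]
Again both terms have smaller $v$, and the induction is complete.
\end{proof}

\begin{example}\label{ex:G2}
In type $\mathbb G_2$, with $\alpha_1$ short, write points of $E$ in the
coordinates $(\alpha_1,\alpha_2)$. The points
\[
a_1=(-0.36,-0.02),\qquad a_2=(-0.5,-0.04),\qquad a_3=(0.86,0.06)
\]
have sum zero. The ceilings of their values on the roots $10,01,11,21,31,32$ are
\[
(0,0,0,0,-1,-1),\qquad(0,0,0,-1,-1,-1),\qquad(1,1,1,2,3,3).
\]
Their alcoves therefore form a realizable decomposition. Its degree is
$d=\alpha_2^\vee$.
\end{example}

\section{Reductions of parabolic bundles}\label{sec:bundles}

\subsection{The type of a reduction}
Let $\cM$ be the stack of principal $G$-bundles on $\PP^1$ with a flag in the
fibre over each $p_i$. We use the following standard facts; see \cite{LSo}. The
stack $\cM$ is smooth and irreducible, with affine diagonal. The trivial bundles
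form the dense open substack $[(G/B)^k/G]$. Let $R$ be the coordinate ring of
$X=\PP^1\setminus\{p_1,\dots,p_k\}$, let $z_i$ be a local coordinate at $p_i$,
and let $\cI\subset G((z_i))$ be the standard Iwahori subgroup. Then
\[
\cM=\Bigl[G(R)\Big\backslash\prod_i G((z_i))/\cI\Bigr].
\]

The $T$-fixed points of $G((z_i))/\cI$ correspond to alcoves: $A_i$ corresponds
to $\dot y_i\cI$, where $\dot y_i=z_i^{-\mu_i}\dot u_i^{-1}$. Its stabilizer
$\cI_{A_i}$ contains the root subgroup $U_{\alpha+m}=U_\alpha(\CC z_i^m)$
exactly when $\alpha+m>0$ on $A_i$. If $\beta$ is a wall of $A_i$ of type $j$,
the closure of $U_{-\beta}\,\dot y_i\cI$ is a projective line which joins $A_i$
to its reflection in $\beta$. We call it a \emph{line of type $j$}. A tuple of
alcoves $\bA$ defines a point $[\bA]$ of the product, and hence of $\cM$.

A reduction to $B$ of the bundle represented by $(g_i\cI)_i$ is a morphism
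$X\to G/B$. Since $R$ is a principal ideal domain, it lifts to some
$\gamma\in G(R)$. By the Iwasawa decomposition there is a unique tuple $\bA$
with
\[
\gamma^{-1}g_i\in U((z_i))\,\dot y_i\,\cI\qquad(1\le i\le k).
\]
Changing the lift translates the alcoves by elements of $Q^\vee$ with sum zero.
We call $\bA$ the \emph{type} of the reduction. It records the degree $d$ and
the positions $u_i$ relative to the flags. The constant map with value $B$ is
the \emph{standard reduction}. At the point $[\bA]$ it has type $\bA$.

From now on $\bA$ is a quantum decomposition. Let $\cS$ be the stack of objects
of $\cM$ equipped with a reduction of type $\bA$. The forgetful map
$\pi:\cS\to\cM$ is representable and separated, and its general fibre has
$c(\bA)$ points.

\begin{proposition}\label{prop:etale}
The map $\pi$ is \'etale, and $c(\bA)\ge1$. Moreover $\cS\cong[V/T]$, where $V$
is a representation of $T$ whose weights are positive roots.
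\end{proposition}

\begin{proof}
Let $f$ be a reduction of type $\bA$. Consider the pullback under $f$ of the
vertical tangent bundle of the associated $G/B$-bundle. Let $\cN$ be its
subsheaf of sections which are tangent at each $p_i$ to the prescribed Schubert
cell. The relative tangent and obstruction spaces of $\pi$ are $H^0(\cN)$ and
$H^1(\cN)$. In a suitable frame, the normal space to the cell at $p_i$ is
spanned by the root spaces $\mathfrak g_{-\alpha}$ with $\alpha\in\Phi(w_i)$. A
$B$-stable flag in $\mathfrak g/\mathfrak b$ therefore filters $\cN$ by line
bundles of degrees
\[
\alpha(d)-\#\{i\mid\alpha\in\Phi(w_i)\}=-1,\qquad\alpha\in\Delta^+ .
\]
So $\cN$ has no cohomology and $\pi$ is \'etale. Its image is open and contains
$[\bA]$, so it is dense. Hence $c(\bA)\ge1$.

An object of $\cS$ is a $B$-bundle of degree $d$ with a reduction to
$B\cap u_i^{-1}Bu_i$ at each $p_i$. The associated $T$-bundle is unique up to
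isomorphism and has automorphism group $T$. Once it is fixed, the objects are
the torsors under a unipotent group scheme on $\PP^1$. This group scheme has a
central filtration whose quotients are line bundles, one of weight $\alpha$ for
each $\alpha\in\Delta^+$, of degree
\[
-\alpha(d)-\#\{i\mid\alpha\notin\Phi(w_i)\}=1-k<0 .
\]
These line bundles have no sections. The torsors are therefore classified by a
$T$-equivariant tower $V$ of affine bundles with fibres
$H^1(\PP^1,\mathcal O(1-k))$. The tower splits equivariantly, because each base
is affine and $T$ is reductive.
\end{proof}

\begin{remark}
For arbitrary $(w_1,\dots,w_k;d)$ put
$\chi(\alpha)=1+\alpha(d)-\#\{i\mid\alpha\in\Phi(w_i)\}$. The deformed quantum
product of \cite{BK2} on $G/B$ keeps the non-zero invariants with
$\sum\chi(\alpha)\alpha=0$. These are exactly our multiplicities. Indeed, for a
non-zero invariant and general flags, $\cN$ has no cohomology. So the sum of
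$\chi$ is at most zero on each lower ideal of $\Delta^+$, and is zero on
$\Delta^+$. If $\sum\chi(\alpha)\operatorname{ht}\alpha=0$, summation by parts
shows that it is zero on each ideal $\{\operatorname{ht}\le m\}$. Adding a
single root of height $m+1$ to this ideal gives $\chi\le0$ everywhere, and hence
$\chi=0$.
\end{remark}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If $\bA_I$ is realizable, then $c(\bA)\le c^I(\bA)$. In particular, if $\bA$ is
realizable, then $c(\bA)=1$.
\end{proposition}

\begin{proof}
It suffices to show that two reductions of type $\bA$ with the same image in
$G/P_I$ are equal. After acting by $G(R)$ we may assume that the first is
standard and that $g_i=n_i\dot y_i$ with $n_i\in U((z_i))$. The second is then
given by some $\gamma\in L(R)$, where $L\supseteq T$ is the Levi subgroup of
$P_I$. Multiplying $\gamma$ by an element of $T(R)$, we obtain
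\[
\gamma^{-1}n_i=n_i'\kappa_i,\qquad n_i'\in U((z_i)),\quad
\kappa_i\in\cI_{A_i}\cap P_I((z_i)).
\]
Denote projection to $L$ by a bar. By the Iwahori decomposition, $\bar\kappa_i$
lies in the Iwahori subgroup of $L((z_i))$ attached to the $i$-th alcove of
$\bA_I$.

Alcoves are open, so we can choose points $a_i$ in the alcoves of $\bA_I$ whose
sum $\xi$ satisfies $\alpha(\xi)>0$ for $\alpha\in I$. Let $M$ be an irreducible
$L$-module with regular highest weight $\lambda$ and highest weight vector $e$.
For $s\in M((z_i))$ with weight components $s_\eta$ put
\[
v_i(s)=\min_\eta\bigl(\ord_{p_i}s_\eta+\eta(a_i)\bigr).
\]
This function is invariant under $T[[z_i]]$, and under $U_{\alpha+m}$ when
$\alpha\in\Delta_I$ and $\alpha(a_i)+m>0$. Hence it is invariant under
$\bar\kappa_i$. For a non-zero rational map $s:\PP^1\dashrightarrow M$ put
\[
h(s)=\sum_i v_i(\bar n_i^{-1}s)+\sum_{p\in X}\ord_p s .
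\]
Let $\eta$ be minimal in the root order among the weights with $s_\eta\ne0$.
The elements $\bar n_i^{-1}$ do not change this component, so
\[
h(s)\le\eta(\xi)+\sum_{p\in\PP^1}\ord_ps_\eta\le\eta(\xi).
\]

Take $s=\gamma e$. It has no zeros or poles on $X$, and
$\bar n_i^{-1}s=\bar\kappa_i^{-1}e$. Thus $h(s)=\lambda(\xi)$. Every other
weight of $M$ takes a smaller value at $\xi$, so $\eta=\lambda$. Therefore
$\gamma$ preserves the highest weight line, and $\gamma\in B(R)$. The two
reductions coincide. The last assertion is the case $I=S$.
\end{proof}

\subsection{Line bundles and the main theorem}
Let $\cL$ be a line bundle on $\cM$. Its pullback to $\prod_iG((z_i))/\cI$ is
$G(R)$-equivariant. It has the same degree $n_{ij}$ on all lines of type $j$ in
the $i$-th factor, since these lines lie in a connected family. For any tuple of
alcoves $\bA'$ let $\wt(\bA')$ be the character of $T$ on the fibre of
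$\cL^{-1}$ at $[\bA']$.

\begin{lemma}\label{lem:weight}
Define $(x_i,\ell_i)\in E\times\RR$ by requiring that the wall of type $j$ of
$A_0$ take the value $n_{ij}(\alpha_j,\alpha_j)/2$ there, for $0\le j\le r$.
Then the $\ell_i$ have a common value $\ell$, and for every tuple of alcoves
\[
\wt(\bA')=\sum_i\bigl(u_i'^{-1}x_i+\ell\mu_i'\bigr).
\]
\end{lemma}

\begin{proof}
Reflect the $i$-th alcove in its wall of type $j$, with linear part $\delta$.
The torus acts on the line joining the two alcoves with tangent weight $-\delta$
at the first. So $\wt$ decreases by $n_{ij}\delta$. The vector
$\sum_i(u_i'^{-1}x_i+\ell_i\mu_i')$ decreases by
$\tfrac12n_{ij}(\delta,\delta)\delta^\vee=n_{ij}\delta$ as well. The difference
between the two is thus independent of $\bA'$. Both are equivariant for the
diagonal action of $W$, so the difference is zero. Finally, $T(R)$ commutes with
$T$ and translates the alcoves by arbitrary $\nu_i\in Q^\vee$ with
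$\sum\nu_i=0$. Hence $\sum\ell_i\nu_i=0$ for all such $\nu_i$, and the $\ell_i$
are equal.
\end{proof}

\begin{theorem}\label{thm:main}
For a quantum decomposition $\bA$ the following are equivalent.
\begin{enumerate}[(i)]
\item $c(\bA)=1$.
\item $0\in A_1+\dots+A_k$.
\item The graph $\cG(\bA)$ has no directed cycle and has exactly $r+k-1$
vertices.
\end{enumerate}
When these hold, $\pi$ is an open immersion.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:graph} and~\ref{prop:unique} it remains to derive (ii)
and the last assertion from (i). A separated \'etale map whose general fibre is
one point is an open immersion. So we regard $\cS$ as a dense open substack of
$\cM$.

We claim that its complement $D$ has pure codimension one. Let $Y\to\cM$ be a
smooth chart with $Y$ affine. The diagonal of $\cM$ is affine, so
$Y\times_\cM V$ is affine. It is a $T$-torsor over the open subset
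$Y\times_\cM\cS$ of $Y$, which is therefore affine too. The claim follows.

Apply Lemma~\ref{lem:weight} to $\cL=\mathcal O(D)$ and put
$a_i=u_i^{-1}x_i+\ell\mu_i$. The canonical section of $\cL$ does not vanish at
$[\bA]$. Hence $\sum a_i=\wt(\bA)=0$. Restricting the section to the lines
through $[\bA]$ shows that all $n_{ij}\ge0$. Thus $(a_i,\ell)_i$ is a point of
$H$ at which all walls of the $A_i$ are non-negative.

Next we show that the upper walls are positive there. Let $\beta$ be an upper
wall of $A_i$, let $Z$ be the corresponding line through $[\bA]$, and let
$[\bA']$ be its other fixed point. We have to show that $Z$ meets $D$. Since
$U_{-\beta}\subset U((z_i))$, the standard reduction has type $\bA$ at every
point of $Z\setminus\{[\bA']\}$. Suppose that $Z$ maps into $\cS$. The resulting
family of reductions of type $\bA$ is a morphism $Z\times X\to G/B$. It is the
standard reduction away from $[\bA']$, because $\pi$ is an open immersion. By
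continuity it is standard at $[\bA']$ too. But there the standard reduction has
type $\bA'$, and $u_i'\ne u_i$. This contradiction shows that $Z$ meets $D$.

By \eqref{eq:basic} and Lemma~\ref{lem:split}(i), the lower walls are positive
as well. Hence $\ell>0$, and the points $a_i/\ell\in A_i$ have sum zero.
\end{proof}

\begin{remark}
Let $d=0$ and take all $\mu_i=0$. Then $c(\bA)=1$ by \cite{FR}. At the point
$a_i=0$, $\ell=1$ of $H$ only the walls of type $0$ are non-zero, so one of them
is upper. The lower walls of the other types are the roots $\alpha\in\Delta^+$
with $-w_i\alpha\in S$, and for these $[\alpha,i]=(\alpha;0)$. By
Proposition~\ref{prop:graph}(i) there are exactly $r$ of them, and they form a
basis of $Q$. So Proposition~\ref{prop:graph}(i) extends to all degrees the
theorem on descents in \cite{DGOPW}; see also \cite{HP}.
\end{remark}

\section{Multiplicities}\label{sec:mult}

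We need a lemma for the orthogonal groups. For $t\in\RR\setminus\ZZ$ put
$[t]=\ce t-\frac12$, and let $\|t\|$ be the distance from $t$ to $\ZZ$. Call
$x\in\RR^m$ \emph{generic} if no $2x_a$, and no $x_a\pm x_b$ with $a\ne b$, is
an integer. Suppose that $\|x_a\|$ is the smallest, respectively the largest, of
$\|x_1\|,\dots,\|x_m\|$. The \emph{flip} of $x_a$ reflects it in the nearest
point of $\ZZ$, respectively of $\frac12+\ZZ$. A flip changes none of the
numbers $\|x_b\|$ and $[x_a\pm x_b]$.

\begin{lemma}\label{lem:flip}
Let $m\ge2$ and let $x^0,\dots,x^3\in\RR^m$ be generic, with
$\sum_j[x^j_a\pm x^j_b]=0$ for all $a\ne b$. After some flips we also have
$\sum_j[2x^j_a]=0$ for all $a$.
\end{lemma}

\begin{proof}
Put $e(a)=\sum_j[2x_a^j]\in\ZZ$. Let $\rho_j(a)$ be $1$ or $-1$ according as the
fractional part of $x^j_a$ is less than or greater than $\frac12$. Let
$\tau_j(a,b)$ be the sign of $\|x^j_b\|-\|x^j_a\|$. Then
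\[
[2x_a^j]-[x_a^j+x_b^j]-[x_a^j-x_b^j]=\tfrac12\rho_j(a)\tau_j(a,b).
\]
By periodicity and parity it suffices to check this for coordinates in
$(0,\frac12)$, where it is clear. Summing over $j$ gives
\begin{equation}\label{eq:e}
2e(a)=\sum_{j=0}^3\rho_j(a)\tau_j(a,b)\qquad\text{for every }b\ne a .
\end{equation}

Suppose that $e(a)$ is non-zero, with sign $\epsilon$. Define a total order
$<_j$ on the indices by letting $b<_jb'$ when
$\epsilon\rho_j(a)\tau_j(b,b')=1$. Put $N_j=\{b\mid b<_ja\}$. If $N_j$ is empty,
we can flip $x^j_a$. This reverses $\rho_j(a)$, so it decreases $|e(a)|$ by one
and changes no other $e(b)$. It therefore suffices to show that some $N_j$ is
empty.

Assume the contrary. By \eqref{eq:e}, $|e(a)|=1$ and the sets $N_0,\dots,N_3$
partition the indices other than $a$. Put $\rho_j'(b)=\rho_j(a)\rho_j(b)$.
Equation \eqref{eq:e} for the index $b$ says that
\[
\sum_{j:\ b<_jb'}\rho'_j(b)
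\]
does not depend on $b'\ne b$. Let $b\in N_i$. For $b'=a$ the sum is
$\rho_i'(b)$. Now let $b'\in N_l$ with $l\ne i$, and let $p,q$ be the two
remaining elements of $\{0,1,2,3\}$. We have $b<_ib'$ and $b'<_lb$, so the terms
with $j\in\{p,q\}$ must contribute zero. Hence $<_p$ and $<_q$ agree on the pair
$b,b'$. Write $b\prec b'$ if both put $b$ first; in that case
$\rho'_p(b)=-\rho'_q(b)$. Three signs cannot be pairwise opposite. Thus no
element of one of the four sets precedes an element of each of the other three.

Let $b$ be the least element of $N_0\cup N_1\cup N_2$ for $<_3$. By symmetry we
may assume $b\in N_0$. Choose $b_l\in N_l$ for $l=1,2,3$. Then $b\prec b_1$ and
$b\prec b_2$, which forces $b_3\prec b$. Now $b_3<_2b<_2b_1$ and
$b_3<_1b<_1b_2$. So $b_3$ precedes $b$, $b_1$ and $b_2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:mult}
\begin{enumerate}[(i)]
\item In types $\mathbb A$ and $\mathbb C$ every quantum decomposition has
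multiplicity one.
\item In types $\mathbb B$ and $\mathbb D$, for $k=3$, every multiplicity is $1$
or $2$.
\item If $\Delta$ is not of type $\mathbb A$ or $\mathbb C$, then for every
$k\ge3$ there is a quantum decomposition of multiplicity greater than one. More
precisely, $m_j$ occurs as a multiplicity for every long simple root $\alpha_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the classical types we use the standard numbering and take
$I=S\setminus\{\alpha_1\}$.

(i) By induction on the rank and Theorem~\ref{thm:main}, $\bA_I$ is realizable.
The variety $G/P_I$ is a projective space, so $c^I(\bA)\le1$. Now apply
Proposition~\ref{prop:unique}.

(ii) Use the standard coordinates on $E=\RR^r$. Choose generic points
$x^i\in A_i$ for $i=1,2,3$, and $x^0$ with $\frac12>x^0_1>\dots>x^0_r>0$. Then
\eqref{eq:alcove} says that
\begin{equation}\label{eq:four}
\sum_{j=0}^3[\alpha(x^j)]=0\qquad\text{for all }\alpha\in\Delta .
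\end{equation}
In type $\mathbb D$ apply Lemma~\ref{lem:flip} with $m=r$. In type $\mathbb B$
first append a very small positive coordinate to each $x^j$, and apply it with
$m=r+1$. In that case the first $r$ coordinates are only reflected in points of
$\frac12+\ZZ$. So in both cases the four points stay in their alcoves.

Now keep only the coordinates $2,\dots,r$. Equation \eqref{eq:four} holds for
all roots of $\mathbb C_{r-1}$. Among these coordinates of $x^0$, only $x^0_r$
can have been flipped, and only to $-x_r^0$. So the roots of $\mathbb C_{r-1}$
take values in $(-1,1)$ at $x^0$. It follows that the $\mathbb C_{r-1}$-alcoves
of $x^1,x^2,x^3$ form a quantum decomposition for the positive system defined by
$x^0$. It is realizable by (i). These alcoves are contained in those of $\bA_I$,
so $\bA_I$ is realizable and $c(\bA)\le c^I(\bA)$. Finally $G/P_I$ is a quadric,
and the structure constants of the small quantum cohomology of a quadric are
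$0$, $1$ and $2$; see \cite{CMP}.

(iii) Let $\alpha_j$ be long and choose $v\in W$ with $v^{-1}\alpha_j=-\theta$.
The adjacent alcoves $Y=v^{-1}A_0$ and $s_\theta Y$ are separated only by the
hyperplane $\theta=0$. On $Y$ we have $-1/m_j<\theta<0$. The alcove
$Y'=s_\theta A_0+\theta^\vee$ is separated from $A_0$ only by $\theta=1$. Since
$\ce t+\ce{-t}=1$ for $t\notin\ZZ$, the tuple
\[
\bA=(-Y',\ s_\theta Y,\ -Y,\ -A_0,\dots,-A_0)
\]
satisfies \eqref{eq:alcove}. On the sum of its alcoves, $\theta<-1+2/m_j$. So
$\bA$ is not realizable when $m_j\ge2$, and then $c(\bA)\ge2$ by
Theorem~\ref{thm:main}. Outside types $\mathbb A$ and $\mathbb C$ there is
always a long simple root with $m_j\ge2$.

For the exact value, note that $d=\theta^\vee$ and
$(w_1,\dots,w_k)=(s_\theta,\,w_0s_jv,\,v,\,1,\dots,1)$. Thus $c(\bA)$ is the
coefficient of $q^{\theta^\vee}\sigma_{s_jv}$ in
$\sigma_{s_\theta}*\sigma_v$. By the formula of Lam and Shimozono for quantum
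multiplication by $\sigma_{s_\theta}$ \cite[\S11]{LSh}, this coefficient is
$m_j$ whenever $\alpha_j$ is long and $s_jv<v$.
\end{proof}

\section{Applications to GIT}\label{sec:GIT}

\subsection{The smallest regular faces}
For a tuple of alcoves $\bA$ put
\[
\psi(x)=\sum_iy_ix_i=\sum_iu_i^{-1}x_i-d,\qquad
F(\bA)=\{x\in\overline{A}_0^{\,k}\mid\psi(x)=0\}.
\]
We always have $F(\bA)\subseteq\Gamma_k$, because the commuting elements
$\exp(2\pi\sqrt{-1}\,y_ix_i)\in C(x_i)$ have product $1$.

\begin{theorem}\label{thm:faces}
Every regular face of $\Gamma_k$ has codimension at most $r$ in $E^k$. The map
$\bA\mapsto F(\bA)$ is a bijection from the quantum decompositions of
multiplicity one to the regular faces of codimension $r$.

Each such face is a simplex, with one vertex for each upper wall of
$A_1,\dots,A_k$. To find the vertex, give that wall the value $1$ and the other
upper walls the value $0$. Compute the lower walls from \eqref{eq:basic}, and
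call the resulting point $(a_i,\ell)_i$. The vertex is
$(y_i^{-1}(a_i/\ell))_i$.
\end{theorem}

\begin{proof}
Let $c(\bA)=1$. Projecting the solution shows that $c^I(\bA)\ne0$ for every $I$.
By Theorem~\ref{thm:TW}, $\omega(\psi(x))\le0$ on $\Gamma_k$ for each
fundamental weight $\omega$. Hence $F(\bA)$ is a face. By
Theorem~\ref{thm:main} it meets $A_0^k$, so it has codimension $r$. The
description as a simplex is Proposition~\ref{prop:graph}(ii).

Now let $F$ be a regular face and let $x\in F\cap A_0^k$. Choose $g_i\in C(x_i)$
with product $1$. The centralizer $T_i$ of $g_i$ in $K$ is a maximal torus. Let
$\mathfrak z$ be the Lie algebra of $\bigcap T_i$, and let $L$ be the
centralizer of $\mathfrak z$ in $K$. Then $L$ contains each $T_i$, and
$\mathfrak z$ is the centre of its Lie algebra. The map
\[
L^k\to[L,L],\qquad (h_i)\mapsto\prod_i h_ig_ih_i^{-1}
\]
is submersive at the identity, because the orthogonal complement of the image of
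its differential centralizes all the $g_i$. Replace $g_i$ by
$g_i\exp\varepsilon_i$, where the $\varepsilon_i\in\operatorname{Lie}T_i$ are
small and their projections to $\mathfrak z$ have sum zero. The new map still
takes values in $[L,L]$, so by the implicit function theorem it still takes the
value $1$. Thus $\Gamma_k$, and hence $F$, contains a neighbourhood of $x$ in an
affine subspace of codimension $\dim\mathfrak z\le r$.

Assume that $F$ has codimension $r$. Then the $T_i$ coincide, and we may
conjugate them into $T$. So there is a tuple of alcoves $\bA$ with $\psi(x)=0$.
The affine hull of $F$ is $\psi^{-1}(0)$, and $F=F(\bA)$. We may now take $x$
general in $F$. Put $a_i=y_ix_i$, and for $\alpha\in\Delta$ put
$N(\alpha)=\sum_i\ce{\alpha(a_i)}$. Then $N(\alpha)+N(-\alpha)=k$. Let
\[
\Pi=\{\alpha\in\Delta\mid N(\alpha)\ne k-1\}.
\]
Since $k\ge3$, we have $\Pi\cup-\Pi=\Delta$.

We claim that for $\alpha\in\Pi$ and small $\varepsilon>0$ there is a point of
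$\Gamma_k$ at which $\psi=-\varepsilon\alpha^\vee$. Write
$a_i=a_i'+t_i\alpha^\vee/2$ with $\alpha(a_i')=0$. The elements
$\exp(2\pi\sqrt{-1}\,a_i')$ have product $1$ and centralize the subgroup $SU(2)$
attached to $\alpha$. So it suffices to treat $SU(2)$. In that case the
inequalities of Theorem~\ref{thm:TW} read
\[
\sum b_i\le0,\qquad\text{where } b_i\in\pm t_i+2\ZZ\ \text{ and }\ \sum\ce{b_i}=1 .
\]
They hold at $(t_i)$, which is a general point of an open part of the hyperplane
$\sum t_i=0$. Only $\sum t_i\le0$ and $-\sum t_i\le0$ can be equalities there.
The second is on the list only if $N(-\alpha)=1$, that is, if
$\alpha\notin\Pi$. So we may decrease $t_k$ slightly, and the claim follows.

Since $F$ is a face, there is a linear form $\varphi$ on $E$ such that
$\varphi\circ\psi$ is negative on $\Gamma_k\setminus F$. By the claim,
$\varphi(\alpha^\vee)>0$ for all $\alpha\in\Pi$. Hence $\Pi$ is a positive
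system. For $\alpha\in\Pi$ we have $-\alpha\notin\Pi$, that is, $N(\alpha)=1$.
The subspace $\psi^{-1}(0)$ determines $(u_1^{-1},\dots,u_k^{-1};d)$ up to the
diagonal action of $W$. Exactly one element of $W$ carries $\Pi$ to $\Delta^+$.
So $F=F(\bA)$ for exactly one quantum decomposition $\bA$. It is realizable,
hence of multiplicity one.
\end{proof}

The face $F(\bA)$ contains the origin exactly when $d=0$. The faces of positive
degree, such as the one given by Example~\ref{ex:G2}, are therefore invisible in
the Littlewood--Richardson cone.

\subsection{Conformal blocks}
Let $\ell$ be a positive integer and let $\lambda=(\lambda_1,\dots,\lambda_k)$
be integral weights with $\lambda_i/\ell\in\overline A_0$. Let
$\mathcal V(\lambda,\ell)$ be the corresponding space of conformal blocks on
$\PP^1$. We use two known facts.

First, by \cite{LSo} there are line bundles $\cL(\lambda,\ell)$ on $\cM$,
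additive in $(\lambda,\ell)$, with degrees $n_{ij}=\lambda_i(\alpha_j^\vee)$ for
$j\ge1$ and $n_{i0}=\ell-\lambda_i(\theta^\vee)$. They satisfy
$\dim H^0(\cM,\cL(\lambda,\ell))=\dim\mathcal V(\lambda,\ell)$. Second, if
$\lambda/\ell\in\Gamma_k\cap A_0^k$, then some positive power of
$\cL(\lambda,\ell)$ has a non-zero section \cite{TW,BK2}.

\begin{theorem}\label{thm:blocks}
If $\lambda/\ell$ lies on a regular face of $\Gamma_k$ of codimension $r$, then
$\dim\mathcal V(\lambda,\ell)=1$.
\end{theorem}

\begin{proof}
Let the face be $F(\bA)$. By Theorem~\ref{thm:main}, $\cS=[V/T]$ is open and
dense in $\cM$. For $\cL=\cL(\lambda,\ell)$, Lemma~\ref{lem:weight} gives
$\wt(\bA)=\ell\,\psi(\lambda/\ell)=0$. A line bundle on $[V/T]$ is determined by
its character at the fixed point, so $\cL$ is trivial on $\cS$. The weights of
$V$ are positive roots, so $\CC[V]^T=\CC$. Hence $H^0(\cS,\cL)$ is spanned by
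one nowhere vanishing section $s(\lambda,\ell)$.

It remains to see that this section has no poles on $\cM$. Its order along a
divisor in $\cM\setminus\cS$ is additive in $(\lambda,\ell)$. If
$\lambda/\ell\in A_0^k$, a power of $\cL$ has a non-zero regular section. That
section is a scalar multiple of a power of $s(\lambda,\ell)$, so the order is
non-negative. In general, fix a pair $(\lambda',\ell')$ with
$\lambda'/\ell'\in F(\bA)\cap A_0^k$. Apply the previous case to
$n(\lambda,\ell)+(\lambda',\ell')$ and let $n\to\infty$.
\end{proof}

\section{Enumerative results}\label{sec:enum}

Let $D_k(m)$ be the number of $k$-tuples of permutations in $S_m$ which satisfy
\eqref{eq:classical}, empty inversion sets being allowed. These tuples are
described recursively in \cite{DDMRWW,DGOPW}. In type $\mathbb A$ they account
for all quantum decompositions, at the cost of a shift in the rank.

\begin{proposition}
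For $K=SU(n)$ the polytope $\Gamma_k$ has exactly $n^{k-1}D_k(n-1)$ regular
faces of codimension $n-1$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:mult} and~\ref{thm:faces} we have to count quantum
decompositions. Let $P^\vee$ be the coweight lattice. Translations by tuples of
coweights with sum zero give a free action of $(P^\vee/Q^\vee)^{k-1}$, a group
of order $n^{k-1}$. The orbits correspond to the tuples of alcoves, each taken
modulo $P^\vee$, for which $f(\alpha)=\sum_i\ce{\alpha(A_i)}-1$ is the
restriction to $\Delta^+$ of a linear function.

Modulo $P^\vee$, every alcove has a unique representative on which
$0<x_a-x_n<1$ for all $a<n$. This representative is determined by the order of
$x_1,\dots,x_{n-1}$, that is, by an element of $S_{n-1}$. For $a<b<n$ the number
$\ce{x_a-x_b}$ is $1$ if $(a,b)$ is an inversion and $0$ otherwise. With these
representatives $f(x_a-x_n)=k-1$ for all $a<n$. So $f$ is linear if and only if
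$f(x_a-x_b)=0$ for all $a<b<n$. This is condition \eqref{eq:classical} for
$S_{n-1}$.
\end{proof}

For $k=3$ the formula gives the four facets of the tetrahedron when $n=2$, and
$27$ faces when $n=3$.

\end{document}
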